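# The Noise Resilience of Adaptive Protocols Depends on Their Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does the noise that an interactive protocol can tolerate depend on how much it may communicate? The Invariability Hypothesis of Ghaffari, Haeupler and Sudan (STOC 2014) says that it does not. In their adaptive model, each party decides in every round whether to transmit or to listen. There, two parties can exchange their entire inputs at any noise rate below $5/16$, and this is optimal (Efremenko, Kol and Saxena, STOC 2021). The threshold for coding with constant rate was known to lie between $7/24$ and $5/16$.

We disprove the hypothesis. For every function, a deterministic protocol that tolerates a $3/10$ fraction of errors must essentially communicate enough to send one party's whole input. Some $n$-bit protocols therefore need $2^{\Omega(n)}$ communication at this noise rate, and we show that private randomness does not help. We also give a constant-rate coding scheme for every noise rate below $8/27$. The constant-rate threshold thus lies between $0.296$ and $0.3$, and equals neither of the previous bounds. Finally, in the adaptive-length model of Agrawal, Gelles and Sahai, we reach resilience $1/3$ with constant rate.

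## 1 Introduction

How much noise can a conversation survive, and at what price in length? For one-way messages this question goes back to Shannon [Sha48]. For conversations it was raised by Schulman [Sch96]. He showed that every two-party protocol can be protected against a constant fraction of adversarial errors with *constant rate*, that is, at the price of a constant factor in length. Braverman and Rao [BR14] proved that the best fraction is $1/4$ when the length and the order of speaking are fixed in advance.

Adaptive protocols do better. Agrawal, Gelles and Sahai [AGS16] let the parties choose when to terminate. Ghaffari, Haeupler and Sudan [GHS14] let them choose, in every round, whether to transmit or to listen. In both models the highest known resilience is obtained by *message exchange*, in which the parties send each other their inputs. Inputs can be exponentially longer than the protocol being simulated, so this approach has vanishing rate.

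This drawback has been regarded as technical. As noted in [AGS16], the non-adaptive threshold is $1/4$ whether or not the rate is restricted. The binary threshold of $1/6$ behaves in the same way [GZ22, GZ23a]. The *Invariability Hypothesis* of [GHS14] asserts this for each of the settings studied there, including the adaptive one. It says, among other things, that the maximal tolerable noise rate is the same for message exchange as for arbitrary protocols. It also says that this noise rate does not change if the simulation must use a constant alphabet and a linear number of rounds.

For the adaptive model of [GHS14], Efremenko, Kol and Saxena gave a constant-rate scheme with resilience $7/24$ [EKS20]. They then showed that the threshold for message exchange is exactly $5/16$ [EKS21]. The erratum to [GHS14] records the remaining question: can $5/16$ be reached with constant rate, or is there a stronger impossibility result for general protocols? We prove such a result, and so refute the hypothesis.

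### 1.1 Our Results: Adaptive Order of Speaking

We denote the listen-or-transmit model of [GHS14] by $\mathscr M_{\rm lt}$ (see Section 2.1). Our main result is that **at noise rate $3/10$, interaction saves no communication over sending an entire input**. Every deterministic protocol for a function $f$ that tolerates this much noise communicates, up to a constant factor, at least the smaller of the two one-way communication complexities of $f$ (Theorem 2). For a three-message protocol of $n$ bits, this bound can be $2^{\Omega(n)}$. The exponential bound also holds for randomized protocols (Theorem 3). So at every noise rate strictly between $3/10$ and $5/16$, interactive coding is always possible but may require an exponential blowup.

The proof plays two attacks against each other. Consider an uncorrupted run of an $N$-round protocol with resilience $\rho$, and say that Alice is the first to deliver $\rho N$ symbols.

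- The first attack shows that the run is unbalanced. By that time Alice has listened for at most $(2-6\rho)N$ rounds.
- The second attack replaces all that Alice hears in this period, so that she spends her symbols answering the wrong questions. Unless she was sending her whole input, these symbols are wasted. The parties can recover only if Alice has listened for at least $(4\rho-1)N$ rounds.

The two requirements are incompatible when $\rho>3/10$.

On the positive side, we give a deterministic constant-rate scheme that resists every noise rate below $8/27$ (Theorem 1). It follows a fixed, slightly unbalanced schedule, after which each party makes a single adaptive switch between transmitting and listening.

| Model | Rate | Lower bound | Upper bound | Ref. |
|---|---|---|---|---|
| non-adaptive | any | $1/4$ | $1/4$ | [BR14] |
| $\mathscr M_{\rm lt}$ | unrestricted | $5/16$ | $5/16$ | [EKS21] |
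| $\mathscr M_{\rm lt}$ | constant | $7/24\approx0.2917$ | $5/16=0.3125$ | [EKS20, EKS21] |
| $\mathscr M_{\rm lt}$ | constant | $\mathbf{8/27\approx0.2963}$ | $\mathbf{3/10}$ | §2 |

*Table 1. Lower (existence) and upper (impossibility) bounds on the tolerable noise rate.*

We do not determine the exact constant-rate threshold, and we make no claim that our schemes are computationally efficient.

### 1.2 Our Results: Adaptive Length

In the model $\mathscr M_{\rm term}$ of [AGS16], the order of speaking is fixed and each party may terminate early. The protocol given there resists noise rates below $1/3$ with vanishing rate. We obtain the same resilience with constant rate (Theorem 4). To our knowledge, no constant-rate scheme above $1/4$ was known in this model.

### 1.3 Related Work

See [Gel17] for a survey of interactive coding. The closest precedent for our impossibility result is due to Braverman and Efremenko [BE17]. They study non-adaptive protocols with a separate noise budget for each direction, and find pairs of budgets that force exponential communication. That phenomenon does not affect the threshold for a single total budget, which is the measure used in the Invariability Hypothesis and here.

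Our first attack is a version of the two-sided attack of [GHS14]. That attack was meant to give a bound of $2/7$, but it fails against unbalanced protocols, as the erratum explains. We use it to prove that imbalance is necessary, and our second attack exploits the imbalance.

Our schemes use the list-decodable coding of [BE17]. Repeating a list decoder while transmitting the accumulated results in an error-correcting code is an idea of Ghaffari and Haeupler [GH14]. A final stage in which a party transmits once it is sure appears in [GHS14], and the barrier of $2/7$ was first passed in [EKS20]. The stopping rule in Section 3 is adapted from [AGS16]. Gupta and Zhang [GZ23b] improved the resilience of message exchange with adaptive termination to about $0.3625$, again with vanishing rate for general protocols.

## 2 Protocols with an Adaptive Order of Speaking

### 2.1 The $\mathscr M_{\rm lt}$ model

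Alice holds $x\in\mathcal X$, Bob holds $y\in\mathcal Y$, and both wish to output $f(x,y)$. A protocol has $N$ rounds and an alphabet $\Sigma$. In each round, each party either transmits a symbol or listens, depending on its input and on what it has received. The adversary Eve sees both actions and delivers a symbol to each listening party.

- If exactly one party listens, delivering anything other than the transmitted symbol counts as one corruption.
- If both parties listen, Eve delivers symbols of her choice, and no corruption is counted.
- If both parties transmit, nothing is delivered.

**Definition 1.** The *cost* of an execution is its number of corruptions. A protocol *tolerates $m$ corruptions* if both parties output $f(x,y)$ in every execution of cost at most $m$. It *resists noise rate $\rho$* if it tolerates $\lfloor\rho N\rfloor$ corruptions. It *simulates* a noiseless protocol $\pi$ if $f(x,y)$ is the transcript $\pi(x,y)$.

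Let $\rho^*$ be the supremum of the noise rates at which every $n$-bit protocol can be simulated in $O(n)$ rounds over an alphabet of size $O(1)$. Protocols are deterministic unless stated otherwise, and logarithms are binary.

### 2.2 Tolerating noise rates up to $8/27$

**Theorem 1.** *For every $\rho<8/27$, every $n$-bit protocol $\pi$ has a simulation in $\mathscr M_{\rm lt}$ that resists noise rate $\rho$, takes $O_\rho(n)$ rounds, and uses an alphabet of size $O_\rho(1)$.*

Fix a large integer $K$ and let $\varepsilon=1/K$. We use the following list-decodable scheme.

**Lemma 1 ([BE17]).** *For every $n$-bit protocol $\pi$ there is a protocol with a fixed order of speaking in which each party sends $L=\Theta_\varepsilon(n)$ symbols from an alphabet of size $O_\varepsilon(1)$, and outputs a list of $O_\varepsilon(1)$ transcripts. If at most a $1/2-\varepsilon$ fraction of the $2L$ symbols is corrupted, then both lists contain $\pi(x,y)$.*

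Each party deletes from its list the transcripts that are inconsistent with its own input. Note that $\pi(x,y)$ is the only transcript consistent with both $x$ and $y$.

We also use the Gilbert–Varshamov bound. Any $C^L$ messages can be encoded as words of length $L$, over an alphabet of size $\lceil(2C)^{1/\varepsilon}\rceil$, so that distinct codewords agree in at most $\varepsilon L$ positions. All encodings below have this property.

**Blocks.** A party's *history* consists of all the symbols it has sent and received and all the lists it has obtained. It does not include the party's input. We use three kinds of blocks.

- In an *Alice block* ($L$ rounds), Alice transmits the encoding of her history at the start of the block.
- A *Bob block* is symmetric.
- In a *dialogue block* ($2L$ rounds), the parties run the protocol of Lemma 1 from scratch. To its $j$-th symbol, each party attaches the $j$-th symbol of the encoding of its history at the start of the block.

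By induction, the history before block $i$ takes at most $C_i^L$ values, where $C_i$ depends only on $i$ and $\varepsilon$. We use $O(K)$ blocks, so the alphabet has size $O_\varepsilon(1)$. A received symbol that lies outside the current block's alphabet is replaced by a fixed symbol. We may therefore assume that Eve never delivers one.

In this subsection, lengths and costs are measured in *units* of $KL$ symbols. Alice sends $\alpha_i\in\{0,\varepsilon\}$ units in block $i$, and Bob sends $\beta_i\in\{0,\varepsilon\}$ units.

**Twins.** Fix a sequence of blocks, and write $c(W)$ for the cost of an execution $W$ of these blocks. Two executions are *A-twins* if Alice has the same input and receives the same symbols in both. *B-twins* are defined symmetrically. Two executions *conflict* if their values of $\pi(x,y)$ differ.

A-twins are *merged* in block $i$ if Bob's history at the start of that block is the same in both, and *split* otherwise. For B-twins we use Alice's history. The merged blocks form a nonempty prefix of the sequence, and we call the last of them *critical*.

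To remove error terms from the analysis, we round costs up. Suppose that we are considering some executions, and $r$ pairs of twins among them. Let $u_i(W)$ be the cost of $W$ on Alice's symbols in block $i$, increased by $\varepsilon\alpha_i$ and capped at $\alpha_i$. Define $v_i(W)$ in the same way from Bob's symbols and $\beta_i$. If block $i$ is critical for one of the $r$ pairs, set instead $u_i=\alpha_i$ and $v_i=\beta_i$ for all the executions. Let $\tilde c(W)=\sum_i(u_i(W)+v_i(W))$. If the blocks have total length $w$, then

$$c(W)\le\tilde c(W)\le c(W)+(w+2r)\varepsilon.\tag{1}$$

**Lemma 2.** *The following hold for the pairs under consideration, in every block $i$.*

1. *Merged twins have the same $u_i$ and the same $v_i$. If they conflict, then $u_i+v_i\ge\min(\alpha_i,\beta_i)$.*
2. *For split B-twins, the two values of $u_i$ sum to at least $\alpha_i$. For split A-twins, the two values of $v_i$ sum to at least $\beta_i$.*
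3. *For three pairwise split A-twins, the three values of $v_i$ sum to at least $2\beta_i$.*

*Proof.* All claims are trivial in a block that is critical for one of the pairs, so assume that block $i$ is not.

For item 1, consider A-twins with inputs $(x,y)$ and $(x,y')$. Bob's histories still agree at the end of block $i$. Hence both parties send and receive the same symbols in the two executions, and the costs agree.

Now suppose that block $i$ is a dialogue block in which at most $(1-2\varepsilon)L$ symbols are corrupted. Then $\pi(x,y)$ is in Bob's list. The list is the same in both executions, so $\pi(x,y)$ is consistent with $y'$, and therefore $\pi(x,y)=\pi(x,y')$. So conflicting twins have more than $(1-2\varepsilon)L$ corruptions in each such block, which gives $u_i+v_i\ge\varepsilon$ after rounding. In blocks of the other two kinds, $\min(\alpha_i,\beta_i)=0$. The case of B-twins is symmetric.

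For items 2 and 3, the sender transmits distinct codewords and the receiver gets the same word. The distances of a word from two distinct codewords sum to at least $(1-\varepsilon)L$. Its distances from three distinct codewords sum to at least $(2-3\varepsilon)L$. Rounding adds the missing amounts unless some value is capped. In that case item 2 is trivial, and item 3 follows from item 2 for the other two twins. ∎

**Stage 1.** The first stage has four segments and a total length of $22$ units.

| Segment | Blocks | Units sent so far (Alice, Bob) |
|---|---|---|
| I | $6K$ dialogue blocks | $(6,6)$ |
| II | $2K$ Alice blocks | $(8,6)$ |
| III | $3K$ dialogue blocks | $(11,9)$ |
| IV | $2K$ Bob blocks | $(11,11)$ |

Let $\mu=8-40\varepsilon$ be Eve's budget. An execution $W$ of Stage 1 is *live* if $c(W)\le\mu$, and its *slack* is $\sigma(W)=\mu-c(W)$. The next lemma is the reason for this schedule. It is proved in Appendix A.

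**Lemma 3.**

*(a) Let $W,W'$ be conflicting live A-twins (respectively, B-twins). Then Bob's (respectively, Alice's) histories at the end of Stage 1 differ, and $\sigma(W)+\sigma(W')\le5-20\varepsilon$.*

*(b) Let $Q,Z$ be conflicting live B-twins. Let $P,U$ be live A-twins of $Q$ that conflict with each other (one of them may be $Q$ itself). Then*
$$\sigma(Q)+\sigma(Z)+\sigma(P)+\sigma(U)\le5-40\varepsilon.$$

Informally, part (b) says that the time Bob needs to resolve his doubts and the time Alice needs to resolve hers add up to less than five units.

**Stage 2.** The second stage has $5K$ blocks of $L$ rounds, that is, five units. In each block, a party either listens or transmits the encoding of its history at the end of Stage 1. We say that an execution *fits* a party if it agrees with that party's input and received symbols.

1. At the end of Stage 1, Alice considers all conflicting pairs $P,U$ of live executions that fit her. If there are none, she sets $s=5$. Otherwise she lets $\nu$ be the maximum of $\sigma(P)+\sigma(U)$, and lets $s$ be the largest multiple of $\varepsilon$ with $s\le5-\nu-10\varepsilon$. By Lemma 3(a), $s>0$. She transmits for $s$ units and then listens.
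2. Bob is *sure* at a given time if no two executions up to that time, of cost at most $\mu$, fit him and conflict. Once sure, he remains sure. He transmits in a block if he is sure at its start, and listens otherwise.
3. At the end, each party picks any complete execution of cost at most $\mu$ that fits it, and outputs the value of $\pi(x,y)$ for that execution.

These rules are well defined by induction on the blocks.

*Proof of Theorem 1.* We write $\sigma(W)$ for the slack of the Stage 1 part of $W$, and $s(W)$ for Alice's value of $s$ in $W$. Let $Q,Z$ be conflicting live B-twins of Stage 1. We claim that

$$(1-\varepsilon)\,s(Q)>\sigma(Q)+\sigma(Z).\tag{2}$$

If Alice has no conflicting pair in $Q$, then $s(Q)=5$, and Lemma 3(a) gives (2). Otherwise, apply Lemma 3(b) to a pair that attains $\nu$. It gives $s(Q)\ge5-\nu-11\varepsilon\ge\sigma(Q)+\sigma(Z)+29\varepsilon$, which implies (2). By symmetry, (2) also holds with $s(Z)$ in place of $s(Q)$.

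*Bob is sure in time.* Let $Q$ be a complete execution of cost at most $\mu$. Suppose that Bob is not sure after $s(Q)$ units of Stage 2. Then he has listened throughout these units, and some execution $Z$ up to this time has cost at most $\mu$, fits him, and conflicts with $Q$.

For the first $s'=\min(s(Q),s(Z))$ units of Stage 2, Alice transmits in both executions. By Lemma 3(a), she transmits different codewords. Bob receives the same symbols in both, so the two executions together pay at least $(1-\varepsilon)s'$ in Stage 2. By (2), this exceeds their total slack, a contradiction. So Bob is sure after $s(Q)$ units, and in particular his output is correct.

*Alice is correct.* Suppose that two complete executions $P,U$ of cost at most $\mu$ fit Alice and conflict. They have the same values of $s$ and $\nu$, and $\nu\ge\sigma(P)+\sigma(U)$. During the last $5-s$ units Alice listens, and Bob is sure and transmits in both executions. His codewords differ by Lemma 3(a). The two executions together pay at least
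$$(1-\varepsilon)(5-s)\ge\nu+5\varepsilon$$
in Stage 2. Again this exceeds their total slack.

The protocol has $27$ units, that is, $O_\varepsilon(n)$ rounds, and it resists noise rate $(8-40\varepsilon)/27$. Taking $K$ large proves the theorem. ∎

### 2.3 Impossibility bound

View $f$ as a matrix with rows indexed by $\mathcal X$ and columns indexed by $\mathcal Y$. If it has $p$ distinct rows and $q$ distinct columns, then its two one-way communication complexities are $\lceil\log p\rceil$ and $\lceil\log q\rceil$.

**Theorem 2.** *Let $f$ have $p$ distinct rows and $q$ distinct columns. If an $N$-round protocol for $f$ in $\mathscr M_{\rm lt}$ tolerates $m\ge3N/10$ corruptions, then*
$$N\log(2|\Sigma|)\ \ge\ \log\min(p,q)-1 .$$

From here on, costs are counted in symbols. We describe attacks by running several *copies* of the parties side by side. A copy is an instance of a party's program on some input, and it is handed a symbol whenever it listens. Its *record* states, for each round, whether it transmitted or listened, and which symbol it sent or was handed.

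We say that a copy $C$ *hears* a copy $D$ in some round if $C$, should it listen, is handed the symbol that $D$ transmits. If $D$ listens too, $C$ is handed a fixed symbol.

Any copy $A$ of Alice and any copy $B$ of Bob together form an execution, whose cost we denote by $\operatorname{cost}(A,B)$. A round can contribute to this cost only if one of the two transmits and the other listens without hearing it. Whenever $\operatorname{cost}(A,B)\le m$, both copies must output the value of $f$ on their two inputs.

**The probing run.** Let $f(x,y')\ne f(x,y)$ and $f(x',y)\ne f(x,y)$. Run copies $A,A'$ of Alice on $x,x'$ and copies $B,B'$ of Bob on $y,y'$, as follows.

- $B'$ hears $A$, and $A'$ hears $B$.
- $A$ hears $B$ when $B$ transmits, and hears $B'$ otherwise.
- $B$ hears $A$ when $A$ transmits, and hears $A'$ otherwise.

Let $a$ count the rounds in which $A$ transmits and $B$ listens. Let $b$ count those in which $B$ transmits and $A$ listens, and let $o$ count those in which both listen. Stop at the first round $t$ at which $\max(a,b)=m$, or at $t=N$ if there is none. At this point $t\ge a+b+o$, and
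$$\operatorname{cost}(A,B)=0,\qquad\operatorname{cost}(A,B')\le b,\qquad\operatorname{cost}(A',B)\le a .$$

**Lemma 4.** *The probing run stops with $\max(a,b)=m$ and $a+b+2o\le2N-5m-3$.*

*Proof.* Let $A^\circ$ and $B^\circ$ be further copies with the same inputs, and the same records up to round $t$, as $A$ and $B$. Continue after round $t$ as follows.

- $B'$ and $B^\circ$ hear $A$, while $A'$ and $A^\circ$ hear $B$.
- $A$ hears $B^\circ$ in her next $m-b$ listening rounds, and hears $B'$ afterwards.
- $B$ hears $A^\circ$ in his next $m-a$ listening rounds, and hears $A'$ afterwards.

Let $L_A$ and $L_B$ be the numbers of rounds after $t$ in which $A$ and $B$ listen.

We have $\operatorname{cost}(A,B')\le b+(m-b)=m$, so $A$ outputs $f(x,y')$. This output is wrong for the pairs $(A,B^\circ)$ and $(A,B)$, so both have cost greater than $m$. The pair $(A,B^\circ)$ is charged only in listening rounds of $A$ beyond her next $m-b$. Hence
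$$L_A\ge2m-b+1 .$$
The pairs $(A',B)$ and $(A^\circ,B)$ give $L_B\ge2m-a+1$ in the same way. In particular $t<N$, so $\max(a,b)=m$.

The pair $(A,B)$ is charged only in rounds after $t$ in which one of the two transmits. Therefore
$$m+1\le2(N-t)-L_A-L_B\le2N-2t-4m+a+b-2 .$$
Substituting $t\ge a+b+o$ proves the lemma. ∎

The next lemma shows that the party who speaks more in the probing run must reveal its input.

**Lemma 5.** *Suppose that $m\ge3N/10$ and that the probing run stops with $a=m$. Let $A''$ be a copy of Alice, on an input $x''$, with the same record as $A$ up to round $t$. Then there is no $y^*$ with*
$$f(x,y^*)\ne f(x,y)\quad\text{and}\quad f(x,y^*)\ne f(x'',y^*).$$

*Proof.* Let $\ell=b+o$ be the number of rounds up to $t$ in which $A$ listens. Then $t\ge m+\ell$, and Lemma 4 gives
$$\ell\le2N-6m-3.\tag{3}$$
Since $N\le10m/3$, this implies $\ell\le m$.

Suppose that $y^*$ exists. Let $B^*$ be a copy of Bob on $y^*$ that hears $A$, or equivalently $A''$, up to round $t$. At that time both $(A,B^*)$ and $(A'',B^*)$ have cost at most $\ell$. We now continue the probing run differently than in Lemma 4.

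- $B$ hears $A$, and $A''$ hears $B^*$.
- $A$ hears $B^*$ when $B^*$ transmits, and hears $B$ otherwise.
- $B^*$ hears $A''$ in his next $m-\ell$ listening rounds, and hears $A$ afterwards.

We have $\operatorname{cost}(A,B^*)\le\ell+(m-\ell)=m$, so $A$ and $B^*$ both output $f(x,y^*)$. This output is wrong for $(A,B)$ and for $(A'',B^*)$, so both of these pairs have cost greater than $m$.

The pair $(A,B)$ is charged only in rounds after $t$ in which $B^*$ transmits. So $B^*$ transmits in at least $m+1$ rounds after $t$.

After round $t$, the pair $(A'',B^*)$ is charged only in listening rounds of $B^*$ beyond his next $m-\ell$. It must be charged at least $m+1-\ell$ times. So $B^*$ listens in at least $2(m-\ell)+1$ rounds after $t$.

Adding the two counts gives $N-t\ge3m-2\ell+2$. With $t\ge m+\ell$, this yields
$$\ell\ge4m-N+2.\tag{4}$$
Together, (3) and (4) give $10m+5\le3N$, a contradiction. ∎

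*Proof of Theorem 2.* Delete repeated rows and columns of $f$. To each pair $(x,y)$ we assign a complete execution of cost zero and a label.

If row $x$ and column $y$ are both non-constant, choose $x',y'$ as above and perform the probing run. Label the pair *Alice* if the run stops with $a=m$, and *Bob* otherwise. Then continue the probing run by its original rules until round $N$, and take the execution $(A,B)$.

In the remaining cases, take any execution of cost zero. Label the pair *Alice* if row $x$ is constant, and *Bob* otherwise.

Fix $y$. Suppose that two pairs $(x,y)$ and $(x'',y)$ with $x\ne x''$ are both labelled *Alice* and give Alice the same record. Then Alice on $x''$ also forms a zero-cost execution with the Bob of $(x,y)$. His output shows that $f(x'',y)=f(x,y)$.

The two rows are distinct, so $f(x,y^*)\ne f(x'',y^*)$ for some $y^*$. One of these two values differs from $f(x,y)=f(x'',y)$. After exchanging the names $x$ and $x''$ if necessary, we have $f(x,y^*)\ne f(x,y)$. Then row $x$ is non-constant, so $(x,y)$ got its label from a probing run with $a=m$. This contradicts Lemma 5.

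There are at most $(2|\Sigma|)^N$ records, so each column has at most that many pairs labelled *Alice*. Symmetrically, each row has at most that many pairs labelled *Bob*. Hence $pq\le(p+q)(2|\Sigma|)^N$, and so $(2|\Sigma|)^N\ge\min(p,q)/2$. ∎

For a concrete example, let $M=2^k$. Alice holds $x=(i,X)$ and Bob holds $y=(j,Y)$, where $i,j\in[M]$ and $X,Y\in\{0,1\}^M$. Define
$$f_k(x,y)=(i,\ j,\ Y_i,\ X_j).$$
This is the transcript of a three-message protocol of $2k+2$ bits. All rows and all columns of $f_k$ are distinct, so Theorem 2 gives $N\log(2|\Sigma|)\ge2^k$ for $k\ge1$.

The exponential bound survives private randomness. Here Eve may depend on the inputs and sees the channel, but she does not see the coins. The proof is in Appendix B.

**Theorem 3.** *Consider an $N$-round private-coin protocol for $f_k$ in $\mathscr M_{\rm lt}$, and let $m\ge3N/10$. Suppose that the protocol fails with probability at most $1/40$, for all inputs and every adversary that makes at most $m$ corruptions. Then*
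$$(N+1)\log(2|\Sigma|)\ge2^k/20-3 .$$

**Corollary 1.** *We have $8/27\le\rho^*\le3/10$, and the upper bound also holds for private-coin schemes with failure probability $o(1)$. The Invariability Hypothesis is false.*

*Proof.* The lower bound is Theorem 1. Fix $\rho>3/10$. Over a constant alphabet, the number of rounds needed for $f_k$ tends to infinity with $k$, even without noise. So $\lfloor\rho N\rfloor\ge3N/10$ for large $k$, and Theorems 2 and 3 give $N=2^{\Omega(k)}$. On the other hand, message exchange resists every noise rate below $5/16$ [EKS21], and $5/16>3/10$. ∎

## 3 Protocols with an Adaptive Length

### 3.1 The $\mathscr M_{\rm term}$ model

We recall the model of [AGS16]. The order of speaking is fixed, and each party may at any time give its output and terminate. From then on, its rounds carry a silence symbol. The *communication* of an execution is the number of symbols that the parties send before their respective terminations. Eve may corrupt any symbol, including silence, and corruptions are counted until both parties have terminated. A protocol resists noise rate $\rho$ if it is correct whenever the number of corruptions is at most $\rho$ times the communication.

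### 3.2 Tolerating noise rates up to $1/3$ with constant rate

**Theorem 4.** *For every $\rho<1/3$, every $n$-bit protocol $\pi$ has a simulation in $\mathscr M_{\rm term}$ that resists noise rate $\rho$, takes at most $O_\rho(n)$ rounds, and uses an alphabet of size $O_\rho(1)$.*

*Proof.* We use the blocks and units of Section 2.2. Stage 1 consists of $K$ dialogue blocks followed by $K$ Alice blocks, so Alice sends two units and Bob sends one. For an execution $W$, let $c(W)$ be its cost in Stage 1, and let $c_A(W)$ be the part of this cost that falls on Alice's symbols. We apply Lemma 2 to one pair at a time, so the rounding error in (1) is at most $5\varepsilon$.

First, conflicting B-twins $W,Z$ of Stage 1 satisfy
$$c(W)=c(Z)\ge1-5\varepsilon\qquad\text{or}\qquad c(Z)\ge2-c_A(W)-10\varepsilon.\tag{5}$$
Suppose that they are merged in the first Alice block. Alice receives nothing more in Stage 1, so they remain merged and have equal costs. Lemma 2, applied to the dialogue blocks, gives the first alternative. Otherwise, all their merged blocks are dialogue blocks. Then Lemma 2 gives $u_i(Z)+v_i(Z)\ge\alpha_i-u_i(W)$ in every block, and summing gives the second alternative.

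Second, conflicting A-twins $W,W'$ of Stage 1 satisfy
$$c(W)+c(W')\ge1+\tfrac12\big(c_A(W)+c_A(W')\big)-10\varepsilon.\tag{6}$$
Indeed, their rounded costs sum to $2(u_i+v_i)\ge\beta_i+u_i$ in a merged block. In a split block, they sum to at least $\beta_i+u_i(W)+u_i(W')$.

Stage 2 consists of $3K$ blocks of $L$ rounds, all assigned to Bob. The parties act as follows.

1. Bob lets $\lambda$ be the largest number in $[0,2]$ such that no two Stage 1 executions of cost less than $\lambda$ fit him and conflict. By (5), $\lambda\ge1-5\varepsilon$. He lets $\tau$ be the common transcript of the executions of cost less than $\lambda$ that fit him, or an arbitrary transcript if there are none.
2. Bob lets $d$ be the largest multiple of $\varepsilon$ with $d\le\max(0,3\lambda-3)$. He transmits the encoding of $\tau$ in each of the first $Kd$ blocks, outputs $\tau$, and terminates. The communication is thus $3+d$ units.
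3. Call a complete execution *admissible* if its total cost is at most $1+d/3-30\varepsilon$. Alice listens until the end of Stage 2. She then outputs the transcript of any admissible execution that fits her.

Every execution with noise rate at most $1/3-10\varepsilon$ is admissible. An admissible execution $W$ has $c(W)<\lambda$, so Bob's output is correct. We claim that it also has
$$d\ge3-3c_A(W)-31\varepsilon.\tag{7}$$
This is clear if $\lambda=2$. Otherwise, some B-twin $Z$ that conflicts with $W$ has $c(Z)=\lambda>c(W)$. So the second alternative in (5) holds, and it gives (7).

Finally, suppose that two admissible executions $W,W'$ fit Alice and conflict, with durations $d\ge d'$. Bob is correct in both. So in each of the first $Kd$ blocks of Stage 2, he sends a codeword in $W$, and a different codeword or silence in $W'$. The two executions together pay at least $(1-\varepsilon)d\ge(d+d')/2-3\varepsilon$ in Stage 2. Adding (6), and applying (7) to both executions, their total cost is at least
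$$1+\frac{c_A(W)+c_A(W')}2+\frac{d+d'}2-13\varepsilon\ \ge\ 2+\frac{d+d'}3-24\varepsilon .$$
Admissibility bounds this total by $2+(d+d')/3-60\varepsilon$, a contradiction. So Alice is correct as well. Taking $K$ large proves the theorem. ∎

## Appendix A. Proof of Lemma 3

We consider at most four pairs of twins at a time, so (1) gives $\tilde c\le c+30\varepsilon$. In particular, every live execution has $\tilde c\le8$. The *position* of a block is the pair $(a,b)$ of amounts sent by Alice and Bob up to the end of that block.

Conflicting live twins cannot be merged in all $9K$ dialogue blocks, since Lemma 2 would then give $\tilde c\ge9$. So they are split throughout segment IV, and the relevant histories differ at the end of Stage 1. Moreover, all their merged blocks have $\alpha_i\ge\beta_i$. Lemma 2 therefore gives

$$u_i+v_i\ge\beta_i\quad\text{in every block in which conflicting live twins are merged.}\tag{8}$$

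**Part (a).** Let $(a_1,b_1)$ be the position of the critical block. By (8) and Lemma 2, $\tilde c(W)+\tilde c(W')$ is at least $2b_1+11-b_1$ for A-twins, and at least $2b_1+11-a_1$ for B-twins. Both quantities are at least $11$, since $a_1\le2b_1$ throughout the schedule. Hence
$$\sigma(W)+\sigma(W')\le2\mu-11+60\varepsilon=5-20\varepsilon .$$

**Part (b).** We round costs with respect to the pairs $(Q,Z)$, $(Q,P)$, $(Q,U)$ and $(P,U)$. It suffices to prove
$$\tilde c(Q)+\tilde c(Z)+\tilde c(P)+\tilde c(U)\ge27,\tag{9}$$
because the total slack is then at most $4\mu-27+120\varepsilon=5-40\varepsilon$. At least one of $P,U$ conflicts with $Q$, and we may assume that $U$ does.

*Bob's pair.* Let $t_1$ be the critical block of $(Q,Z)$, let $(a_1,b_1)$ be its position, and put $\delta=3-(a_1-b_1)$. Since $t_1$ is not in segment IV,
$$\text{either }\delta=3,\quad\text{or }\ \delta\ge1\text{ and }b_1\ge6.\tag{10}$$
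Let $u=\sum_{i>t_1}u_i(Q)$ and $v=\sum_{i>t_1}v_i(Q)$. By (8) and Lemma 2,
$$\tilde c(Z)\ge b_1+(11-a_1)-u=8+\delta-u,\qquad\tilde c(Q)\ge b_1+u+v .$$
Since $\tilde c(Z)\le8$, the first inequality gives $u\ge\delta$. Adding the two gives $\tilde c(Q)+\tilde c(Z)\ge8+\delta+b_1+v$. Put $E=\tilde c(P)+\tilde c(U)-11$. To prove (9), it remains to show that
$$E+v+\delta+b_1\ge8.\tag{11}$$

*Alice's pair.* We have $E=\sum_ie_i$, where $e_i=u_i(P)+v_i(P)+u_i(U)+v_i(U)-\beta_i$. Let $t_2$ be the last block in which $Q$ is merged with at least one of $P,U$. We claim that
$$e_i\ge u_i(Q)\ \text{ for }i\le t_2,\qquad e_i\ge\beta_i-v_i(Q)\ \text{ for }i>t_2.\tag{12}$$

Suppose first that $P$ and $U$ are merged in block $i$. Then (8) gives $e_i\ge u_i(P)+v_i(P)\ge\beta_i$, which settles the case $i>t_2$. If $i\le t_2$, all three executions are merged, so $e_i\ge u_i(P)=u_i(Q)$.

Suppose next that $P$ and $U$ are split, so that $v_i(P)+v_i(U)\ge\beta_i$. If $i\le t_2$, one of them has the same $u_i$ as $Q$, and hence $e_i\ge u_i(Q)$. If $i>t_2$, the three executions are pairwise split, and item 3 of Lemma 2 gives $e_i\ge\beta_i-v_i(Q)$. This proves (12). Note that both lower bounds in (12) are nonnegative.

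Let $t=\max(t_1,t_2)$, and let $(a,b)$ be its position. Alice sends $11-a$ units after block $t$, so
$$\sum_{t_1<i\le t}u_i(Q)\ge u-(11-a)\ge\delta+a-11 .$$
Summing (12) over the blocks $i>t_1$ now gives
$$E\ge\max(0,\delta+a-11),\qquad E+v\ge\max(0,\delta+a-11)+11-b.\tag{13}$$

*The three cases.*

- **Block $t$ is in segment I or II.** Then $b\le6$, so $E+v\ge5$ by (13). By (10), $\delta+b_1\ge3$, and (11) follows.
- **Block $t$ is in segment III.** Then $a-b=2$, so $E+v\ge\delta+2$ by (13). By (10), $2\delta+b_1\ge6$, and (11) follows.
- **Block $t$ is in segment IV.** Then $a=11$, so $E\ge\delta$, and it suffices to show that $2\delta+b_1+v\ge8$. This is clear if $b_1\ge6$, so by (10) we may assume that $\delta=3$. Since $U$ conflicts with $Q$, (8) and Lemma 2 give $u_i(U)+v_i(U)\ge\beta_i-v_i(Q)$ in every block. Thus $8\ge\tilde c(U)\ge11-\sum_iv_i(Q)$. It follows that $b_1+v\ge\sum_iv_i(Q)\ge3$, which suffices. ∎

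## Appendix B. Proof of Theorem 3

We run the attacks of Section 2.3 on random inputs. Give each of the copies $A,B,A',B',B^*$ an independent uniform input and independent coins. Once its coins are fixed, each copy is deterministic. Perform the probing run, whose rules make sense for all inputs. One of the events $a\ge b$ and $b\ge a$ has probability at least $1/2$. By the symmetry of $f_k$, we may assume that it is the first.

Let $h$ be the record of $A$ up to the stopping round $t$. Fix the inputs and coins of the other copies. Whether the run stops with a given record $h$ then depends on $A$ only through whether her input and coins are consistent with $h$. So, given $h$ and the other copies, the input and coins of $A$ have their original distribution conditioned on consistency with $h$. The same holds for $B$ and his record.

Draw the input and coins of $A''$ independently from this conditional distribution. Draw the coins of $A^\circ$ from it as well, conditioned further on the input being $x$. Draw $B^\circ$ symmetrically. Replacing $A$ by $A''$ or $A^\circ$, or $B$ by $B^\circ$, does not change the distribution of the probing run.

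The proofs of Lemmas 4 and 5 use the correctness of the protocol on only eight executions:

- $(A,B')$, $(A,B^\circ)$, $(A',B)$, $(A^\circ,B)$ and $(A,B)$, in the continuation of Lemma 4;
- $(A,B^*)$, $(A,B)$ and $(A'',B^*)$, in the continuation of Lemma 5.

To define the second continuation in all cases, replace $m-\ell$ by $\max(m-\ell,0)$.

Each of these eight executions is distributed as a real execution, on uniform inputs, against an adversary who does not see the coins. The adversary lets the real parties play the two copies in question and simulates the others. If a real party plays $A^\circ$, $A''$ or $B^\circ$, it also stands in for $A$ or $B$ during the probing run. Any copy that must share a real party's record is sampled after round $t$, from the conditional distribution above. This requires only the inputs and the channel.

Let this adversary stop corrupting once she has made $m$ corruptions. This does not affect executions of cost at most $m$. Hence each of the eight executions has probability at most $1/40$ of having both cost at most $m$ and a wrong output.

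Write $x=(i,X)$, $x'=(i',X')$ and $x''=(i'',X'')$, and let $j,j',j^*$ be the indices in $y,y',y^*$. Let $G$ be the event that
$$a\ge b,\qquad i'\ne i,\qquad j'\ne j,\qquad j^*\ne j,\qquad X_{j^*}\ne X''_{j^*}.$$
On $G$, all the inequalities between values of $f_k$ that Lemmas 4 and 5 require hold. If the eight executions were all correct or over budget, the proof of Lemma 4 would give $a=m$, and the proof of Lemma 5 would give a contradiction. Therefore
$$\Pr[G]\le8/40=1/5 .$$

We now bound $\Pr[G]$ from below. Let $q_r=\Pr[X_r=1\mid h]$. Given $h$ and the copies $B,A',B'$, which together determine $a$ and $b$, the bits $X_r$ and $X''_r$ are independent with mean $q_r$. They differ with probability
$$2q_r(1-q_r)=\tfrac12-2\big(q_r-\tfrac12\big)^2\ge\tfrac12-\big(1-H(q_r)\big),$$
by Pinsker's inequality, where $H(q_r)$ is the binary entropy. The bits of $X$ are independent and uniform, and $h$ takes at most $(2|\Sigma|)^{N+1}$ values. So
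$$\sum_{r=1}^M\mathbb E\big[1-H(q_r)\big]=\sum_{r=1}^MI(X_r;h)\le I(X;h)\le(N+1)\log(2|\Sigma|).$$
The index $j^*$ is uniform and independent of the probing run and of $A''$. Each of the three index conditions in $G$ fails with probability $1/M$. Hence
$$\Pr[G]\ge\frac14-\frac{(N+1)\log(2|\Sigma|)+3}{M}.$$
Comparing the two bounds gives $(N+1)\log(2|\Sigma|)\ge M/20-3$. ∎
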